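\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\wT}{\widetilde T}
\newcommand{\bs}{\backslash}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Virtual Betti Numbers in Finite Volume]{Virtual Betti Numbers of Locally Symmetric Spaces of Finite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a virtual Betti number of an arithmetic lattice in a simple Lie group is infinite unless, in that degree, the cohomology of every finite cover is represented by invariant forms. This was known for cocompact lattices. When the number is finite, it can be read off from the compact dual.
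\end{abstract}

\maketitle

\section{Introduction}

Fix a connected non-compact linear Lie group $G$ with simple Lie algebra. Let $X=G/K$ be its symmetric space, $d=\dim X$, and $X_u$ the compact dual. Let $\Gamma$ be an arithmetic lattice in $G$. It may have cusps, and it may be non-congruence. For $i\ge0$ put
\[\cH^i=\varinjlim H^i(\Gamma',\C),\]
where $\Gamma'$ ranges over the subgroups of finite index in $\Gamma$. The {\bf virtual} $i$-th Betti number is $\dim\cH^i=\sup b_i(\Gamma')$.

The $G$-invariant forms on $X$ are closed, and make up an algebra isomorphic to $H^*(X_u,\C)$. Taking their classes gives the Borel map $\beta:H^i(X_u,\C)\to\cH^i$. A Levi subgroup of a proper rational parabolic subgroup, taken modulo its split centre, has a symmetric space which embeds in $X$. We say that an invariant form is of {\bf compact type} if it restricts to zero on all these subspaces. Write $\cK^j\subset H^j(X_u,\C)$ for the $j$-forms of compact type.

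\begin{theorem}
Suppose that $\cH^i$ has finite dimension. Then $\beta$ maps $H^i(X_u,\C)$ onto $\cH^i$, and its kernel is the annihilator of $\cK^{d-i}$ under Poincar\'e duality. Thus the virtual $i$-th Betti number is either $\dim\cK^{d-i}$ or infinite.
\end{theorem}

\begin{corollary}
Suppose that $G$ is not locally isomorphic to $SO(m,1)$ or $SU(m,1)$, and let $\Gamma$ be any lattice in $G$. If $b_i(\Gamma)>b_i(X_u)$, then $\Gamma$ has subgroups of finite index with arbitrarily large $i$-th Betti number.
\end{corollary}
\begin{proof}
The lattice is arithmetic by \cite{M}, \cite{Co} and \cite{GS}, and $\beta$ is not surjective.
\end{proof}

\begin{corollary}
For $SL_m(\Z)$ with $m\ge3$, the space $\cH^i$ is either infinite dimensional or is the degree $i$ part of the exterior algebra on generators of degrees $4l+1$, $1\le l\le (m-3)/2$.
\end{corollary}
\begin{proof}
In the notation of \S2.4, the ideal $\cK^*$ is generated by $x_{2m-1}$ if $m$ is odd, and by $e_mx_{2m-3}$ if $m$ is even.
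\end{proof}

For cocompact $\Gamma$ every invariant form is of compact type, and Theorem 1 is the theorem of Venkataramana \cite{V} and Agol \cite{A}. It had been proved for cocompact congruence groups by Borel \cite{B1}, and for closed arithmetic $3$-manifolds by Cooper, Long and Reid \cite{CLR}. The proofs in \cite{V} and \cite{A} use harmonic representatives. Agol remarks that the result ought to extend to non-uniform lattices, and Theorem 1 provides that extension.

The closest work in the non-compact case is that of Franke \cite{F} (see also \cite{SV}). He determined the kernel of $\beta$, and the part of the cohomology on which the Hecke operators act as they do on constants. This part can be larger than the image of $\beta$, as happens for $SL_4(\Z)$ in degree $3$. Our main point is that $\cH^i$ is infinite dimensional in every degree where it is larger. We produce the necessary classes by extending the modular symbols of Ash and Borel \cite{AB}, and we compare degrees using the classification of simple groups. Non-arithmetic lattices in $SO(m,1)$ and $SU(m,1)$ are not covered.

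\section{Proof of Theorem 1}

\subsection{The action of the rational points}
By \cite{V} we may assume that $\Gamma$ is not cocompact. Up to isogeny and commensurability, $G$ and $\Gamma$ are then the real and integral points of a simply connected, $\Q$-simple, isotropic algebraic group. From now on $G$ denotes this algebraic group. It is the restriction of scalars of an absolutely simple group over a number field $F$. An isotropic group is non-compact at every archimedean place, so $F$ is $\Q$ or is imaginary quadratic.

The group $G(\Q)$ commensurates $\Gamma$ and therefore acts on $\cH^i$. The first step is as in \cite{V}.

\begin{lemma}\label{trivial}
If $\dim\cH^i<\infty$, then $G(\Q)$ acts trivially on $\cH^i$.
\end{lemma}
\begin{proof}
We have $\cH^i=H^i(\Gamma',\C)$ for some $\Gamma'$, so the kernel of the action is an infinite normal subgroup. Every proper normal subgroup of $G(\Q)$ is central, by \cite{T1} and the solution of the Kneser--Tits problem over number fields \cite{Gi}.
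\end{proof}

Let $\Sigma$ be the set of simple $\Q$-roots and $n=|\Sigma|$. For $J\subset\Sigma$ let $P_J=L_JN_J$ be the standard parabolic subgroup whose Levi factor has simple roots $J$. Its derived Levi factor is simply connected. Let $A_J$ be the identity component of the real points of the split centre of $L_J$. Choose the Cartan involution to preserve $L_\emptyset$ and invert $A_\emptyset$, and put
\[K_J=K\cap L_J(\R),\qquad X_J=L_J(\R)/K_JA_J .\]
The $X_J$ are nested totally geodesic subspaces of $X=X_\Sigma$. Propositions \ref{levi} and \ref{model} below hold for every simply connected semisimple $\Q$-group, and we also apply them to the simple factors of the $L_J$.

\subsection{Classes coming from Levi subgroups}
For $L=L_J$ put $\nu(L)=\dim X_J-|J|$. This is the virtual cohomological dimension of the arithmetic subgroups of $L$ \cite{BS}. Define
\[\cE(L)=\{\nu(L)-i:\ H^i(\Lambda,\C)\neq0\text{ for some congruence group }\Lambda\subset L(\Q)\},\]
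and let $\cE'(G)$ be the union of the $\cE(L_J)$ with $J\ne\Sigma$. These are sets of non-negative integers, and $\nu(L)\in\cE(L)$. We write $[a,b]$ for an interval of integers.

By Chevalley's theorem on tori \cite{Ch}, a product of congruence subgroups of the centre and of the $\Q$-simple factors $M_1,\dots,M_l$ of $L$ contains a congruence subgroup of $L$. If the Euclidean factor of $X_J$ has dimension $u$, the K\"unneth formula gives
\begin{equation}\label{sum}
\cE(L)\supset\cE(M_1)+\dots+\cE(M_l)+[0,u].
\end{equation}

\begin{proposition}\label{levi}
If $\epsilon\in\cE'(G)$, then $\epsilon\in\cE(G)$, and $G(\Q)$ acts non-trivially on $\cH^{\nu(G)-\epsilon}$. In particular $0\in\cE(G)$.
\end{proposition}
\begin{proof}
Let $\epsilon=\nu(L)-j\in\cE(L)$, where $P=LN=P_J$ is proper. Then $\nu(G)-\epsilon=j+\dim N$. Let $A$ be the split centre of $L$. Embed $G$ in a general linear group with $A$ diagonal, and let $\Lambda$ be a principal congruence subgroup. Its intersections with $P$, $L$ and $N$ satisfy $\Lambda_P=\Lambda_L\ltimes\Lambda_N$.

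Choose $g\in G(\Q)$ such that $P'=gPg^{-1}$ does not contain $A$. The fixed set of $A$ in $G/P$ is closed, and $P$ is isolated in it because $A$ has no zero weight on $\mathfrak g/\mathfrak p$. So if the level is sufficiently divisible, every $\gamma\in\Lambda$ satisfies
\begin{equation}\label{close}
A\subset\gamma^{-1}P\gamma\ \Rightarrow\ \gamma\in P,\qquad\text{and}\qquad A\not\subset\gamma^{-1}P'\gamma .
\end{equation}
We may also assume that $\Lambda$ is torsion free, that $\Lambda_L\subset L(\R)^0$, and that there are a class $c\in H^j(\Lambda_L,\C)$ and a cycle $z$ in $\Lambda_L\bs X_J$ with $\langle c,z\rangle\ne0$.

Put $Z=A_JX_J\subset X$. The immersion $\Lambda_L\bs Z\to\Lambda\bs X$ is proper \cite{AB} and has codimension $\dim N$. Let $\xi\in H^{j+\dim N}(\Lambda,\C)$ be the Gysin image of $c$. Take a one-parameter group $a_t$ in $A_J$ on which all roots of $N$ tend to infinity. Let $z_t$ be the cycle in $\Lambda_P\bs X$ which fibres over $a_tz$ with fibre $\Lambda_N\bs N(\R)$. Its homology class does not depend on $t$.

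We claim that for large $t$, a translate $\gamma Z$ with $\gamma\in\Lambda$ can meet $z_t$ only if $A\subset\gamma^{-1}P\gamma$. Each point of $X$ defines a Euclidean norm on $\mathfrak g_\R$. Choose $\Lambda$-stable lattices $\mathfrak L\subset\mathfrak L'$ in $\mathfrak g_\Q$ such that the $A$-weight components of the vectors of $\mathfrak L$ lie in $\mathfrak L'$. As $t$ grows, the norms at points over $z_t$ shrink on $\mathfrak n$ and stay bounded below on $\mathfrak L'\smallsetminus\mathfrak n$. Hence there is $\delta>0$ such that, for large $t$ and $x$ over $z_t$, the vectors of $\mathfrak L'$ of norm less than $\delta$ lie in $\mathfrak n$, and those of $\mathfrak L$ span $\mathfrak n$. If $\gamma^{-1}x\in Z$, the weight spaces of $A$ are orthogonal at $\gamma^{-1}x$, so the weight components of a short vector are short. Thus $\mathrm{Ad}(\gamma)^{-1}\mathfrak n$ is $A$-stable, which proves the claim.

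By \eqref{close}, only $\Lambda_L\bs Z$ itself meets $z_t$ in $\Lambda_P\bs X$. It does so transversally along $a_tz$, so $\langle\xi,z_t\rangle=\pm\langle c,z\rangle\neq0$. The same claim for $P'$ shows that no $\gamma Z$ meets $gz_t$ when $t$ is large. So $\xi$ vanishes on $gz_t$, viewed in a finite cover, and $\xi$ is not fixed by $g$. Finally, $0\in\cE(L_\emptyset)$ because the quotients of $X_\emptyset$ are compact.
\end{proof}

\subsection{A complex of invariant forms}
Let $W_J$ be the space of $L_J(\R)^0$-invariant forms on $X_J$, and $V_J$ the subspace of $L_J(\R)$-invariant forms. Since $K_\emptyset$ meets every component of $L_J(\R)$, we have $V_J=W_J^{K_\emptyset}$. The alternating sums of the restrictions from $X_J$ to the $X_{J\smallsetminus\{\alpha\}}$ make
\[T=\bigoplus_{J\subset\Sigma}V_J\qquad\text{and}\qquad\wT=\bigoplus_{J\subset\Sigma}W_J\]
into complexes, and $T$ is a direct summand of $\wT$. A $j$-form on $X_J$ has {\bf position} $n-|J|$, total degree $j+n-|J|$, and {\bf excess} $j-|J|$. It is of compact type if it restricts to zero on every smaller $X_{J'}$. All classes considered will be homogeneous in position and degree. Since $G(\R)$ is connected, the cohomology of $T$ in position $0$ is $\cK^*$.

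Choose a compact open subgroup $U\subset G(\A_f)$ with $G(\A_f)=P_\emptyset(\A_f)U$, and put $Y=G(\Q)\bs(X\times G(\A_f))/U$. The Hecke algebra consists of the compactly supported $U$-bi-invariant measures on $G(\A_f)$. The next statement is a form of Franke's theorem \cite{F}. We include a proof of the version that we need.

\begin{proposition}\label{model}
There is an embedding $H^k(T)\to H^k_c(Y,\C)$, under which $\omega\in\cK^k$ pairs with $\beta(\omega')$ by $\int_Y\omega\wedge\omega'$. It is an isomorphism if every Hecke operator acts on $H^k_c(Y,\C)$ by its total mass.
\end{proposition}
\begin{proof}
Orbifold points are handled by passing to a neat normal subgroup of $U$ and taking invariants. The reductive Borel--Serre compactification of $Y$ has strata
\[Y_J=L_J(\Q)\bs(X_J\times L_J(\A_f))/U_J,\]
where $U_J$ is the image of $U\cap P_J(\A_f)$. The closure $\widehat Y_J$ of $Y_J$ is its own reductive Borel--Serre compactification. It is obtained from the manifold with corners $\overline Y_J$ by collapsing the nilmanifold fibres of the faces.

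Near a face, $\overline Y_J$ has coordinates $(u,t,x)$. Here $u$ lies in a unipotent radical, $t_\alpha=a^{-\alpha}\ge0$ are the corner coordinates, and $x$ lies in a compact piece of a smaller stratum. Up to quasi-isometry an orthonormal coframe is
\[t^\lambda\theta_\lambda,\qquad \dd t_\alpha/t_\alpha,\qquad \dd x,\]
where the $\theta_\lambda$ are left-invariant forms in $u$ of weight $\lambda$; see \cite{B2}.

\smallskip\noindent{\it Step 1: each $\omega\in V_J$ extends smoothly to $\overline Y_J$.}
Its coefficients in this coframe depend only on $x$. A term can have a pole along $t_\alpha=0$ only if it contains $\dd t_\alpha/t_\alpha$ and no $\theta_\lambda$ with $\lambda$ involving $\alpha$. Such terms are components of the restriction of $\iota_H\omega$ to the symmetric space of a maximal Levi subgroup $L'$, where $H$ lies in the split centre of $L'$ and in the derived algebra of $L_J$.

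Pass to the compact duals. For Killing fields $B,B'$ we have $\iota_{[B,B']}\omega=\pm\dd\,\iota_B\iota_{B'}\omega$, so $\iota_H\omega$ is exact. Its restriction to the compact dual for $L'$ is both exact and invariant, hence zero. So there are no poles. The coframe also shows that the restriction of $\omega$ to a face of type $J'$ is the pullback of $\omega|_{X_{J'}}$.

\smallskip\noindent{\it Step 2: a resolution.}
Let $\Omega_J$ be the complex of smooth forms on $\overline Y_J$ which, together with their differentials, are bounded in the Riemannian metric. Vectors tangent to the nilmanifolds have length tending to zero. So the restriction of such a form to a face is pulled back from the corresponding stratum. This gives maps $\Omega_J\to\Omega_{J'}$ which extend the maps $V_J\to V_{J'}$.

Cut-off functions of $(t,x)$ show that these forms define a fine sheaf on $\widehat Y_J$. It resolves $\C$. Indeed, the homotopy $h_s(u,t,x)=(u,st,x)$ retracts a neighbourhood onto the face, and its operator is $\omega\mapsto\int_0^1h_s^*(\iota_E\omega)\,\dd s/s$, with $E=\sum t_\alpha\partial/\partial t_\alpha$. This preserves smoothness. It preserves boundedness because $h_s^*\iota_E\omega=O(s)$: terms containing some $t^\lambda\theta_\lambda$ gain a factor of $s$, and the other terms have coefficients $O(|t|)$ by smoothness.

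A point of $Y_{J'}$ lies in $\widehat Y_J$ exactly when $J\supset J'$. Hence the total complex $\Omega=\bigoplus_J\Omega_J$ computes $H_c^*(Y,\C)$, and it contains $T$. A form $\omega\in\cK^k$ differs from a compactly supported representative of its class by the differential of a bounded form. Stokes' theorem on the complete finite volume space $Y$ now gives the formula for the pairing.

\smallskip\noindent{\it Step 3: averaging.}
Zucker \cite[Theorem 3.1.10]{Z} proved that, for all large finite $p$, the forms $\omega$ with $\omega$ and $\dd\omega$ in $L^p$ define a fine resolution of $\C$ on the reductive Borel--Serre compactification of an arithmetic quotient. A flat torus factor makes no difference, since averaging over it is homotopic to the identity. By regularization we may allow measurable forms. So $\Omega_J$ has the same cohomology as the Banach complex of $L^p$-forms on $Y_J$. This cohomology is finite dimensional, so $\dd$ has closed range.

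Let $\mu$ be a $U$-bi-invariant probability measure with support all of $G(\A_f)$. It is an infinite convex combination of Hecke operators. On $L^p$-forms on $Y_J$ it acts by averaging right translations against a probability measure with support $L_J(\A_f)$. By the mean ergodic theorem, the means $\frac1m(\mu+\dots+\mu^m)$ converge strongly to a projection $\Pi$ onto the fixed forms, and $\Pi$ commutes with $\dd$.

By strict convexity of $L^p$, a fixed form is invariant under $L_J(\A_f)$. Since $L_J(\Q)$ is dense in $L_J(\R)$, it lies in $V_J$. As $\dd=0$ on $V_J$, it follows that $V_J$ injects into $H^*(\Omega_J)$ and that $\Pi$ projects onto it.

The image of the Hecke algebra in $\bigoplus_J\mathrm{End}\,H^*(\Omega_J)$ is finite dimensional, hence closed. So one Hecke operator $\Theta$ induces $\Pi$ for all $J$. It has total mass $1$ and is the identity on $T$. It kills every $H^*(\Omega_J/V_J)$, so it is nilpotent on $H^*(\Omega/T)$. The long exact sequence of $T\subset\Omega$ gives both remaining assertions.
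\end{proof}

Combining this with Poincar\'e duality and \eqref{sum}, we obtain:
\begin{equation}\label{excess}
\parbox{0.85\textwidth}{A non-zero class in $H^*(T)$ has its excess in $\cE(G)$. A non-zero form of compact type in $W_J$ has its excess in $\cE(L_J)$.}
\end{equation}
The main step is the following.

\begin{proposition}\label{main}
For $G$ as in \S2.1, a non-zero class of $H^*(T)$ in positive position has its excess in $\cE'(G)$.
\end{proposition}

This is clear if $n=1$, since every form on $X_\emptyset$ is of compact type. The other cases occupy \S\S2.4--2.6. By \eqref{excess}, we need only consider non-negative excesses.

\subsection{Classical groups}
We use the standard descriptions of invariant forms; see \cite{GHV}. An invariant polynomial of degree $l$ transgresses to an invariant form $x_{2l-1}$. Transgression commutes with restriction and kills decomposable polynomials. For a complex group, the invariant forms are the exterior algebra on the transgressions of the basic invariants. We call the transgressions of $\mathrm{tr}\,Z^l$ trace forms, and write $y$ for the transgression of the Pfaffian. For the real classical algebras the generators are as follows.
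\begin{itemize}
\item For $\mathfrak{gl}_m(\R)$ and $\mathfrak{gl}_m(\mathbb H)$: the trace forms $x_j$ with $j\equiv1\pmod4$ and $j\le2m-1$, respectively $j\le4m-3$. For $\mathfrak{gl}_m(\R)$ with $m$ even, there is also the Euler form $e_m$. The algebra is exterior on these.
\item For $\mathfrak u(r,s)$, $\mathfrak{sp}(r,s)$, $\mathfrak{sp}_{2m}(\R)$ and $\mathfrak{so}^*(2m)$: the Chern forms of the tautological bundles.
\item For $\mathfrak{so}(r,s)$: the Pontryagin forms, the Euler forms $e_r,e_s$ of even degree, and $y$ if $r$ and $s$ are both odd.
\end{itemize}
In each case the algebra is $\cP\oplus y\cP\oplus\cP^e$, with some summands possibly absent. Here $\cP$ is generated by the trace, Chern and Pontryagin forms, and $\cP^e$ is the $\cP$-span of the Euler forms.

On a block Levi subgroup these forms restrict as follows. A trace form goes to a sum of trace forms of the blocks. A Chern or Pontryagin form goes to the corresponding form of the block which is not general linear. An Euler form goes to the product of the Euler forms of the blocks, or to zero if a block has odd size. The Pfaffian becomes decomposable, so $y$ goes to zero, except on $\mathfrak{gl}_m\subset\mathfrak{so}_{2m}$, where it becomes a multiple of $x_{2m-1}$.

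Suppose that $G$ is classical, but is not split of type $D_n$ with $n\ge4$. For now $F$ may be any number field, and the algebras of forms are tensor products over its archimedean places. Replacing $SL$ by $GL$, or $SU$ by $U$, tensors all the $W_J$ with one fixed exterior algebra, and we make this replacement. There is a division algebra $D$ such that the Levi subgroups are locally
\[GL_{a_1}(D)\times\dots\times GL_{a_l}(D)\times G_b,\qquad a_1+\dots+a_l+b=n,\]
where $G_b$ is the group of rank $b$ in the same family as $G=G_n$. Accordingly $W_J=\cA_{a_1}\otimes\dots\otimes\cA_{a_l}\otimes\cB_b$. Write $\wT_b$ for the complex of $G_b$.

The algebras $\cA_a$ and $\cB_b$ are graded by the set $S$ of real places of the centre of $D$ at which an Euler form occurs. For a unitary group, an Euler form of $\cB_b$ counts for both places above the given place of $F$. Restriction preserves the set $S$ of the leftmost tensor factor, so $\wT_n=\bigoplus_S\wT_n^S$.

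Fix $S$, and let $c\in\{1,2\}$ be least such that $\cA_c^S\neq0$. Then $\cA_a^S\neq0$ exactly when $c$ divides $a$. If $n<c$, the complex $\wT_n^S$ lies in position $0$, so assume $n\ge c$. Let $e_S\in\cA_c^S$ be the product of the Euler forms at $S$, and let $\tau:\cA_c^S\to\C$ take the coefficient of $e_S$. Split off a first block of size $c$, apply $\tau$ to it, and project the remaining factor to its $S$-part. This defines maps
\[\sigma:\cA_a^S\to\cA_{a-c}^S\quad(a>c),\qquad\sigma:\cB_n^S\to\cB_{n-c}^S .\]
By the rules above, the first map is onto. Its kernel $\cA_a'$ is spanned by multiples of trace forms that vanish on the smaller block, so it is of compact type. The space $\cA_c'=\ker\tau$ is of compact type too, as is all of $\cA_c^S$. The second map is onto modulo multiples of the forms $y$. It follows that
\[T'=\bigoplus_a\cA_a'\otimes\wT_{n-a}\ \oplus\bigoplus_{S'\ne S}e_S\otimes\wT_{n-c}^{S'}\]
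is a direct sum of subcomplexes of $\wT_n^S$.

The quotient $\wT_n^S/T'$ is the cone of the chain map
\[\sigma:\ \cB_n^S\oplus\bigoplus_{a>c}(\cA_a^S/\cA_a')\otimes\wT_{n-a}\ \longrightarrow\ \cB_{n-c}^S\oplus\bigoplus_{a>c}\cA_{a-c}^S\otimes\wT_{n-a}=\wT_{n-c}^S .\]
This map is an isomorphism on the terms indexed by $a$. So the quotient has cohomology only in positions $0$ and $1$, and in position $1$ it is spanned by forms $e_S\otimes yz$ with $yz\in\cB_{n-c}^S$.

Unless $G$ is the spin group of a hyperbolic form, these forms are of compact type, and are therefore cocycles of $\wT_n$. By induction on $n$, the cohomology of $\wT_n$ is then spanned by forms of compact type. This property passes back to $SL$ and $SU$, and Proposition \ref{main} follows from \eqref{excess}.

Now let $F$ be as in \S2.1. The only case left in which $y$ occurs is that of a hyperbolic skew-hermitian form over a quaternion division algebra, with $F$ imaginary quadratic. Here $T=\wT$, $S=\emptyset$ and $c=1$. The classes of $T'$ have excess in $\cE'(G)$, by \eqref{excess} applied to the $G_{n-a}$ and by \eqref{sum}. Consider a monomial $yz\in\cB_{n-1}$, where $\deg y=4n-5$. If it is not of compact type, then $z$ is a monomial in $x_3,x_7,\dots,x_{4n-9}$, and the excess of $yz$ is $3n-4+\deg z$.

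The group $G_1$ is $SL_1(D)\times SL_2$, and $\cE(SL_2)=[0,2]$ by \eqref{half} below. This settles $n=2$. For $n\ge3$, the form $x_{4n-7}z\in\cA_{n-1}$ is of compact type and has excess $3n-5+\deg z$. So the Levi subgroup $GL_{n-1}(D)\times G_1$ supplies the required excess.

\subsection{Removing an end node}
We first record some members of the sets $\cE$. The boundary of a neat cusped hyperbolic $(2m+1)$-manifold consists of tori, and half of its $m$-th cohomology extends to the manifold. Hence, for isotropic rational forms,
\begin{equation}\label{half}
\cE(Spin(2m+1,1))\supset\{0,m,2m\}.
\end{equation}
This includes $SL_2$ over an imaginary quadratic field, and $SL_2(D)$ for a definite quaternion algebra $D$.

Over $\Q$, the forms $e_2$, $x_5$, $x_9$ and $x_9x_{13}$ are of compact type for $SL_2$, $SL_3$, $SL_5$ and $SL_7$ respectively. Together with \eqref{sum}, Proposition \ref{levi} and the values of $\nu$, they give
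\begin{equation}\label{real}
\begin{gathered}
\cE(SL_2)\supset\{0,1\},\qquad\cE(SL_3)\supset\{0,1,3\},\\
\cE(SL_5)\supset[0,6]\cup\{10\},\qquad\cE(SL_7)\supset\{15,16,21\}.
\end{gathered}
\end{equation}

Over an imaginary quadratic field, all multiples of $x_{2a-1}$ are of compact type for $SL_a$. So $\cE(SL_a)$ contains $\cE(SL_{a-1})$, and contains $a$ plus any subset sum of $\{3,5,\dots,2a-3\}$. By induction these numbers run from $0$ to $a^2-a$ in steps of at most $3$. Therefore, over such a field,
\begin{equation}\label{complex}
\cE(SL_a\times SL_2)\supset[0,a^2-a+2]\qquad(a\ge2).
\end{equation}

\begin{lemma}\label{step}
Let $M$ be $SL_a$, or $Spin(f)$ for an isotropic quadratic form $f$ over $F$ of dimension at least $7$. Let $M'$ be the derived group of the Levi subgroup obtained by removing the first node. The kernel of the restriction of invariant forms from $M$ to $M'$ has its excesses in $\cE(M)$, and the cokernel has its excesses in $\cE(M')$, with one exception. If the group in question is split of type $D_m$, there may also be
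\begin{itemize}
\item the excess $m-1$, when $F=\Q$ and $m$ is odd;
\item excesses at most $(m-1)(m+2)/2$, when $F\ne\Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Restriction maps $\cP$ onto its counterpart for $M'$, with kernel of compact type. It kills $y\cP\oplus\cP^e$. By \eqref{excess}, it remains to consider a form $w$ in $\cP^e$ or $y\cP$, for either group, which is not of compact type.

If $w\in\cP^e$, it restricts to $e_2\otimes w'\ne0$ on the maximal Levi subgroup with a block $GL_2$. Either $w'$ is constant and $w$ has excess $0$, or $w'$ lies in the Euler part for a group whose rank is smaller by two. In the second case $w'$ has the same excess as $w$, and we use induction and Proposition \ref{levi}.

If $w\in y\cP$, the group is split of type $D_m$ and $w$ restricts non-trivially to $\mathfrak{gl}_m$. Over $\Q$ this forces $\deg w=2m-1$. Otherwise $\deg w-(2m-1)$ is a sum of distinct positive integers congruent to $3$ modulo $4$ and less than $2m-1$. Such a sum is at most $m(m-1)/2$.
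\end{proof}

Let $G$ be split of type $D_n$, or exceptional with $n\ge3$. Choose an end node $\alpha\in\Sigma$: the first node of $D_n$, the end of a longest arm of $E_n$, or the long end root if the relative type is $F_4$ or $C_3$. Put $L=L_{\Sigma\smallsetminus\{\alpha\}}$. For a connected set $C\ne\Sigma$ containing $\alpha$, let $M_C$ be the simple factor of $L_C$ with roots $C$. Tits's tables \cite{T2} show that $M_C$ is a group as in Lemma \ref{step}, with first node $\alpha$. It is split of type $D$ only when $C=D_{n-1}\subset E_n$.

\begin{lemma}\label{node}
Consider a non-zero class of $H^*(T)$ in positive position. One of the following holds.
\begin{enumerate}
\item[(a)] Its excess lies in $\cE'(G)$.
\item[(b)] $G$ is split of type $E_n$, and the excess is one of the exceptions in Lemma \ref{step}, with $m\le n-1$.
\item[(c)] It has position $1$, and its component on $L$ is non-zero in the cokernel of $V_\Sigma\to V_{\Sigma\smallsetminus\{\alpha\}}$.
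\end{enumerate}
\end{lemma}
\begin{proof}
For $J\subset\Sigma$ let $C$ be the component of $\alpha$ in $J\cup\{\alpha\}$, and filter $T$ by $|C|$. The piece with $C=\Sigma$ is the quotient complex $V_\Sigma\to V_{\Sigma\smallsetminus\{\alpha\}}$, which accounts for (c).

For $C\ne\Sigma$, let $C^\perp$ consist of the nodes neither in $C$ nor adjacent to it. Write $L_{C\cup C^\perp}$ as an almost direct product $M_CR_C$. The piece for $C$ is a direct summand of the tensor product of three complexes: the restriction map of Lemma \ref{step} for $M_C$, the complex $T$ of the derived group of $R_C$, and the exterior algebra of the Euclidean factor. To see this, take invariants first under the intersection of $K_\emptyset$ with that derived group, and then under $K_\emptyset$.

Excess is additive. By Lemma \ref{step}, \eqref{excess} and \eqref{sum}, the cohomology of this piece has its excesses in $\cE(L_{C\cup C^\perp})$, unless $C=D_{n-1}\subset E_n$. In that case $R_C$ is a split torus, and we get (a) or (b).
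\end{proof}

We can now treat the split group of type $D_n$. Put $m=n-1$. By Lemmas \ref{step} and \ref{node}, only the exceptional excesses for $D_m$ remain. Over $\Q$, the excess $m-1$ comes from $SL_2\times SL_2$ if $m=3$. If $m\ge5$ it comes from $SL_{m-2}\times SL_2$, using the form $x_{2m-5}$. Over an imaginary quadratic field, the Levi subgroup $SL_{m-1}\times SL_2\times SL_2$ gives $[0,(m-1)(m-2)+4]$ by \eqref{complex}. This suffices, since $(m-1)(m-2)+4\ge(m-1)(m+2)/2$.

\subsection{Exceptional groups}
We use the indices over number fields listed in \cite{T2}, and name Levi subgroups by their derived groups. The letter $E$ denotes the quadratic extension of $F$ attached to an outer form. The anisotropic kernels of $E^{28}_{6,2}$, ${}^2E^{16'}_{6,2}$, $E^{31}_{7,2}$, $E^{28}_{7,3}$ and $E^{28}_{8,4}$ contain the spin group of an anisotropic quadratic form in at least six variables. For these indices $F=\Q$ and the form is definite.

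\medskip\noindent{\it Rank two.}
Classes in position $2$ are of compact type. A cocycle in position $1$ is a pair of $j$-forms with the same restriction to $X_\emptyset$. If this restriction is zero, both forms are of compact type. So we must show that $j-1\in\cE'(G)$ whenever $j\ge1$ and both maximal Levi subgroups have $j$-forms restricting non-trivially to $X_\emptyset$.

For $G_2$, $E^{28}_{6,2}$ and ${}^2E^{16'}_{6,2}$, the space $X_\emptyset$ is a point. For the triality forms, one maximal Levi subgroup is $SL_2$ over a cubic extension, and its forms of positive degree restrict to zero. For $E^{31}_{7,2}$, the space $X_\emptyset$ is a point or a hyperbolic plane. In the latter case $j=2$, and $1\in\cE(L_\emptyset)$.

There remain $E^{16}_{6,2}$ and ${}^2E^{16''}_{6,2}$. One maximal Levi subgroup has type $A_5$, and the other is $M\times SL_2$. Here $M$ is a product of two groups $SL_1(D)$, or is the restriction of scalars of one such group from $E$, with $D$ of degree $3$. If $F\neq\Q$, restriction from $A_5$ forces $j\in\{3,5,8\}$, and
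\[\{2,4,7\}\subset\{0,3,5\}+[0,2]\subset\cE(M\times SL_2).\]
If $F=\Q$, the group of type $A_5$ is $SU(3,3)$ or $SL_6(\R)$. In the first case all forms of positive degree restrict to zero. In the second, $j=5$ and $M(\R)=SL_3(\R)^2$, so it is enough to show $4\in\cE(M)$.

Take a newform of weight $2$ and square-free level, divisible by all primes below the ramified places of the division algebras. Base change it to $E$ if necessary. Its adjoint lift to $GL_3$ \cite{GJ} is cuspidal and is Steinberg at those places. It therefore transfers to $D^\times$ by the Jacquet--Langlands correspondence \cite{Ba}. At each real place it has cohomology with trivial coefficients in degrees $2$ and $3$. So a congruence subgroup of $M$ has $H^6\neq0$, and $4=10-6\in\cE(M)$.

\medskip
From now on $n\ge3$, and we apply Lemma \ref{node}. Call $j\ge n-1$ {\bf critical} if $L$ has non-zero invariant $j$-forms but none of compact type. By \eqref{excess}, case (c) is settled once $j-n+1\in\cE'(G)$ for all critical $j$.

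\medskip\noindent{\it Rank at least three, $F$ imaginary quadratic.}
The table lists the degrees of the exterior generators for $L$, and some monomials which vanish on all proper Levi subgroups of $L$. Their vanishing is read off from the degrees of the basic invariants of those subgroups. The last column is the resulting bound for $j-n+1$, with $j$ critical.
\[
\begin{array}{l|l|l|l|c}
G&L&\text{generators}&\text{compact type}&\text{bound}\\\hline
F_4&C_3&3,7,11&x_{11}&7\\
E_6&D_5&3,7,9,11,15&x_{15},\ x_9x_{11}&16\\
E_7&E_6&3,9,11,15,17,23&x_{17},\ x_{23}&32\\
E_8&E_7&3,11,15,19,23,27,35&x_{27},\ x_{35},\ x_{19}x_{23}&45\\
{}^2E_{6,4}&{}^2A_5&3,5,7,9,11&x_9,\ x_{11}&12\\
E^9_{7,4}&D_6&3,7,11,11,15,19&x_{15},\ x_{19},\ x_{11}x'_{11}&18
\end{array}
\]
The first four groups have Levi subgroups $SL_a\times SL_2$ with $a=3,5,6,7$. By \eqref{complex}, these give $[0,8]$, $[0,22]$, $[0,32]$ and $[0,44]$. For $E_8$, the excess $45$ comes from the form $x_3x_5x_7x_9x_{13}x_{15}$ on $SL_8$. These intervals also cover case (b), where the bounds for $E_6,E_7,E_8$ are $14,20,27$.

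The group ${}^2E_{6,4}$ has a Levi subgroup $SL_3(E)\times SL_2$. Multiples of $x_5$ give $\cE(SL_3(E))\supset\{0,3,6,9,11\}$, so we obtain $[0,13]$.

The group $E^9_{7,4}$ has a Levi subgroup $SL_3(D)\times SL_2$, with $D$ a quaternion algebra. The set $\cE(SL_3(D))$ contains $0,3,6,9$ from $SL_1(D)^3$. It contains $12,15,18$ from $x_3x_{11}$, $x_3x_5x_9$ and $x_9x_{11}$. So we obtain $[0,20]$.

\medskip\noindent{\it Rank at least three, $F=\Q$.}
In case (b) the excess is at most $6$, and so lies in $\cE(SL_5)$. We go through the possibilities for (c), using \eqref{half}, \eqref{real} and the restriction rules of \S2.4.

\smallskip\noindent(1) $F_4$. Here $L=Sp_6$, and restriction factors through $Sp_4$. So critical $j$ are at most $6$. The Levi subgroup $SL_3\times SL_2$ gives $[0,4]$.

\smallskip\noindent(2) $E_6$. Here $L=Spin(5,5)$, and the critical $j$ are among $8,9,12,16$. The excesses $3,4,7,11$ lie in $\cE(SL_5\times SL_2)$.

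\smallskip\noindent(3) $E_7$. Here $L$ is the split $E_6$, whose compact dual has Poincar\'e polynomial
\[(1+t^8+t^{16})(1+t^9)(1+t^{17}).\]
The first factor accounts for the characteristic forms. The multiples of $x_{17}$ are of compact type, since no proper Levi subgroup has a basic invariant of degree $9$. So the critical $j$ are among $8,9,16$, and $2,3,10\in\cE(SL_5)$. We note for later use that these multiples give $19,27,28\in\cE(E_6)$.

\smallskip\noindent(4) $E_8$. Here $L$ is the split $E_7$. With $v=t^2$, its Poincar\'e polynomial is
\[(1+v^5)(1+v^7)(1+v^4+v^8)(1+v^3+\dots+v^{15}).\]
All its invariant forms are characteristic, so they restrict to zero on $E_6$ above degree $16$. The Levi subgroup $Spin(6,6)$ has a symmetric space of dimension $36$, and the other maximal ones have dimension at most $27$. So critical $j$ are even and at most $36$. The degree $32$ is not critical, since $L$ has four independent forms in that degree and $Spin(6,6)$ has one.

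Thus we need the odd numbers up to $29$, except $25$. The Levi subgroup $SL_5\times SL_3\times SL_2$ gives $[0,14]$, and $SL_7\times SL_2$ gives $15,17,21$. The Levi subgroup $E_6\times SL_2$ gives $19,27,29$. Finally $23=\nu(Spin(5,5)\times SL_3)$.

\smallskip\noindent(5) ${}^2E_{6,4}$. If $E$ is imaginary, then $L=SU(3,3)$. Restriction factors through $SU(2,2)$, so critical $j$ are at most $8$. The Levi subgroup $SL_3\times SL_2(E)$ gives $[0,5]$.

If $E$ is real, then $L(\R)=SL_6(\R)$. The forms $x_9$ and $e_6x_5$ are of compact type, so critical $j$ are at most $6$. An Euler form gives $1\in\cE(SL_2(E))$, and the same Levi subgroup gives $[0,4]$.

\smallskip\noindent(6) $E^9_{7,4}$, with quaternion algebra $D$. If $D$ is definite, then $L$ is locally $SO^*(12)$, and restriction factors through $SO^*(8)$. The latter has no forms above degree $12$, and has one in that degree, where $L$ has three. So critical $j$ are even and at most $10$. The excesses $1,3,5,7$ lie in $\cE(SL_3\times SL_2(D))$.

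If $D$ is indefinite, then $L$ is locally $SO(6,6)$. A form which is not of compact type restricts non-trivially to $GL_2\times SO(4,4)$. Its degree is at most $16$ if it lies in $\cP$, and at most $14$ if it lies in $\cP^e$. So we need $[0,13]$. The set $\cE(SL_3(D))$ contains $[0,6]$ from $SL_1(D)^3$, and $[8,10]$ from $SL_2(D)\times SL_1(D)$. It contains $7$ and $12$ from $x_9$ and $x_5x_9$. Hence $SL_3(D)\times SL_2$ gives $[0,13]$.

\smallskip\noindent(7) $E^{28}_{8,4}$. Here $L=E_{7(-25)}$, with Poincar\'e polynomial
\[(1+t^{10})(1+t^{18})(1+t^2+\dots+t^{26}).\]
Its maximal Levi subgroups are $Spin(10,2)$, $E_{6(-26)}$ and $Spin(9,1)\times SL_2$. Together they have at most one form in each even degree from $12$ to $26$, and none above. The group $L$ has at least two in each of these degrees. So critical $j$ are even and at most $10$. The excesses $1,3,5,7$ lie in $\cE(SL_3\times Spin(9,1))$.

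\smallskip\noindent(8) $E^{28}_{7,3}$. Here $L=E_{6(-26)}$, with exterior generators $x_9$ and $x_{17}$. Only $j=9$ can be critical. If it is, then by symmetry $x_9$ restricts non-trivially to both Levi subgroups $Spin(9,1)$ of $L$. One of them also lies in the maximal Levi subgroup $Spin(10,2)$ of $G$, which has no invariant forms of odd degree. So $x_9$ cannot be the component on $L$ of a cocycle, and case (c) does not arise in this degree.

\smallskip
This completes the proof of Proposition \ref{main}.

\subsection{Conclusion}
Suppose that $\cH^i$ has finite dimension, and put $k=d-i$. By Lemma \ref{trivial} and strong approximation, $\cH^i=H^i(Y,\C)$, and the Hecke operators act on it by their total mass. The same holds for the dual space $H_c^k(Y,\C)$. By Proposition \ref{model}, this dual space is $H^k(T)$.

Classes of total degree $k$ have excess $k-n=\nu(G)-i$. By Lemma \ref{trivial} and Proposition \ref{levi}, this number is not in $\cE'(G)$. Proposition \ref{main} then shows that $H^k(T)$ lies entirely in position $0$, so that $H^k(T)=\cK^k$. By the formula for the pairing, $\beta$ is, up to a non-zero constant, the transpose of the inclusion $\cK^k\subset H^k(X_u,\C)$. It is therefore surjective, with kernel the annihilator of $\cK^k$. Theorem 1 follows.

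\begin{remark}
The restriction on $F$ was used only for hyperbolic forms of orthogonal type and for exceptional groups of rank at least two. With those exclusions, the proof applies to irreducible non-uniform arithmetic lattices in semisimple groups. This includes $SL_m$ and $Sp_{2m}$ over the integers of any number field. We have not settled the excluded cases for general $F$. For them, Lemma \ref{trivial} and Proposition \ref{model} still show that a finite virtual $i$-th Betti number equals $\dim H^{d-i}(T)$.
\end{remark}

\end{document}
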